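\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cL}{{\cal L}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Sol}{\operatorname{Sol}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Check-Operators and Differential Operators of Infinite Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the exponentiated periods of the main check-operator of conformal matrix models, i.e., the Verlinde loop operators, as convergent differential operators of infinite order in the moduli. They act on arbitrary germs of holomorphic functions on the Teichm\"uller space, in any genus, at any complex central charge and external dimensions. Their symbols are entire functions of order exactly $1/2$, asymptotic to exponentials of the Seiberg--Witten periods. We prove that these operators satisfy the Kauffman skein relations and no others. As a consequence, the canonical commutation relation between the $A$- and $B$-periods holds, in exponentiated form, to all orders at large momenta, and its non-perturbative corrections are found exactly.
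\end{abstract}

\section{Introduction}

Ward identities of a matrix model leave an arbitrary function of the moduli undetermined. Observables therefore become operators acting on this function, the check-operators. The central statement of the review \cite{MM} by Mironov and Morozov is that the periods of the main check-operator $\check\nabla_z$ over the spectral curve are canonically conjugate. In conformal field theory it is applied through the loop operators \cite[Sections 3.6, 7.4]{MM}:
\begin{gather}\label{mp}
\left[\oint_{A_i}\dd z\,\check\nabla_z,\oint_{B_j}\dd z\,\check\nabla_z\right]\sim\delta_{ij},\qquad
\cL_\gamma\sim\exp\left(b\oint_\gamma\dd z\,\check\nabla_z\right).
\end{gather}
These are formal expressions. The commutator was tested in the first orders of the genus expansion \cite{AMM}, and its non-perturbative validity is an assumption in \cite{GMM}. The latter paper also stresses the need to realize $\cL_\gamma$ as a differential operator \cite[Section 5.3]{GMM}.

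Much is known about the action of $\cL_\gamma$ on conformal blocks. There it is the Verlinde operator, a difference operator in the internal momenta \cite{AGGTV,DGOT}. The skein relations for these operators were obtained from fusion and braiding matrices and from quantum Teichm\"uller theory, see \cite{TV,Gai} and \cite[Section 8.4.3]{GT}. The picture closest to ours is that of \cite{TV,T}, where they are viewed as quantized monodromies of opers. Their relation to abelian periods is studied with spectral networks in \cite{HN,HM}. These constructions start from spaces of conformal blocks with suitable analytic properties. A rigorous global construction of the blocks and their modular transformations is available at $c>25$ \cite{BGKRX}.

Here we use no conformal blocks at all. We construct $\cL_\gamma$ as a convergent series in derivatives with respect to the moduli, which can be applied to any germ of a holomorphic function. We then find its growth and the complete algebra of such operators. To our knowledge, the convergence, the sharp growth and the faithfulness of this action at every central charge are new. Relation (\ref{mp}) is realized at three levels, with $\beta$ the parameter of the $\beta$-ensemble:
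\begin{center}\small
\begin{tabular}{|c|c|c|}
\hline
level&object&relation\\
\hline
exact&operator $\cL_\gamma$ of infinite order&skein algebra\\
\hline
all orders at large momenta&its dominant exponential&
$\cL_\gamma\cL_{\gamma'}\simeq\ee^{\pi i\beta\langle\gamma,\gamma'\rangle}\cL_{\gamma'}\cL_\gamma$\\
\hline
leading order&period $\Pi_\gamma$&$\{\Pi_\gamma,\Pi_{\gamma'}\}=\pi i\beta\langle\gamma,\gamma'\rangle$\\
\hline
\end{tabular}
\end{center}

We consider surfaces of any genus with regular punctures. This includes the conformal matrix model and the toric block of \cite[Sections 6, 7]{MM}, but not polynomial potentials. The results are stated in Section~\ref{summary} and proved in Sections \ref{tools}--\ref{last}.

\section{Quantum spectral curves with operator coefficients}

\subsection{A model example: the heat equation}

Consider $\partial_z^2\Psi=2\pi i\beta\,\partial_\tau\Psi$ as an ordinary equation in $z$. The trace of its transfer matrix from $z$ to $z+1$ is
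\begin{gather*}
2\cosh\sqrt{2\pi i\beta\,\partial_\tau}=2\sum_m\frac{(2\pi i\beta)^m}{(2m)!}\,\partial_\tau^m .
\end{gather*}
Unlike the shift $\ee^{\partial_\tau}$, this series converges on every germ and preserves its domain. This observation underlies Sato's approach to theta functions \cite{SKK,Kap}, from which we borrow the idea. In general the transfer matrix has non-commuting entries, and its trace has no invariant meaning. One then needs several degenerate fields.

\subsection{Arbitrary surface}

Let $\Sigma$ be an oriented surface of genus $g$ with $n$ punctures, $3g-3+n>0$, and let $x=(x_a)$ be local coordinates on its Teichm\"uller space ${\cal T}$. Fix a complex $\beta\ne0$ and complex dimensions $\Delta_p$ at the punctures. Put
\begin{gather*}
c=13-6\beta-\frac6\beta,\qquad h=\frac{3\beta-2}4,\qquad \theta_p^2=(1-\beta)^2+4\beta\Delta_p,\\
\kappa=\ee^{\pi i\beta/2},\qquad \ell=-\kappa^2-\kappa^{-2}=-2\cos\pi\beta .
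\end{gather*}
In the Liouville notation $c=1+6(b+1/b)^2$ one has $\beta=-b^2$. Partition functions are local sections of $\lambda^{c/2}\otimes\bigotimes_p\omega_p^{\Delta_p}$, where $\lambda$ is the Hodge line and $\omega_p$ are the cotangent lines at the punctures. We trivialize these lines.

Our input from conformal theory is the Virasoro uniformization \cite{BS}, \cite[Chapter 17]{FBZ}, whose explicit form is the Ward identity of \cite{EO}. On the space of surfaces with $k$ additional points $z_i$ and formal coordinates at them, there are $k$ commuting Virasoro algebras $L^{(i)}_m$ of central charge $c$, acting by first order differential operators. The functions that are primary of weight $h_j$ at each $z_j$ are the expressions $\Psi(z;x)\prod\dd z_j^{h_j}$. In any holomorphic charts of the family, $L_{-1}^{(i)}=\partial_i\equiv\partial/\partial z_i$ and, on such functions,
\begin{gather}
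L_{-2}^{(i)}=\check R(z_i)+\sum_{j\ne i}\big(G(z_i,z_j)\partial_j+h_jG'(z_i,z_j)\big)+G_0(z_i,z_i)\partial_i+h_iG_0'(z_i,z_i),\nonumber\\
\check R(z)=\sum_a\varphi_a(z)\frac{\partial}{\partial x_a}+U(z).\label{ward}
\end{gather}
The prime is the derivative in the second argument, and all coefficients are holomorphic in $x$. They have the following properties.
\begin{itemize}\itemsep=0pt
\item The $\varphi_a\dd z^2$ form a basis of quadratic differentials with at most simple poles at the punctures.
\item $G(z,w)\dd z^2$ is a differential of the same kind with one more pole, $G=1/(z-w)+G_0$, where $G_0$ is regular on the diagonal.
\item $U$ is holomorphic outside the punctures and linear in $c$, $\Delta_p$.
\item In a chart where the puncture $p$ stays at $0$, one has $U=\Delta_p/z^2+O(1/z)$ and $G_0=-1/z+(w/z)\cdot(\text{holomorphic})$.
\end{itemize}
On the sphere with punctures $0,1,\infty,x_a$ one has $G=\frac{w(w-1)}{z(z-1)(z-w)}$ and $\varphi_a(z)=G(z,x_a)$. For four punctures $\check R$ is, up to normalization, the check-operator of \cite[equation (6.1)]{MM}.

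Assign to each point a type $\beta_i\in\{\beta,1/\beta\}$ and the weight $h_i=(3\beta_i-2)/4$. The quantum spectral curve is the system \cite{BPZ}
\begin{gather}\label{bpz}
D_i\Psi=0,\qquad D_i=\partial_i^2-\beta_iL^{(i)}_{-2},\qquad i=1,\dots,k .
\end{gather}
The operator $L_{-1}^2-\beta_iL_{-2}$ maps primaries of weight $h_i$ to primaries of weight $h_i+2$. Since the Virasoro algebras at different points commute,
\begin{gather}\label{comm}
D_i^{[j]}D_j=D_j^{[i]}D_i,
\end{gather}
where $D_i^{[j]}$ is $D_i$ with $h_j$ replaced by $h_j+2$.

\subsection{Summary of results}\label{summary}

{\bf Skein algebra.} The algebra ${\rm Sk}$ is spanned by isotopy classes of framed links in $\Sigma\times[0,1]$, the product $KK'$ being $K$ placed above $K'$. The relations are:
\begin{itemize}\itemsep=0pt
\item a counterclockwise half-twist of two vertical strands equals $\kappa$ times the untwisted strands plus $\kappa^{-1}$ times a cap followed by a cup;
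\item a trivial loop equals $\ell$, and a loop around the puncture $p$ equals $2\cos\pi\theta_p$.
\end{itemize}
A simple closed curve is {\it essential} if it is neither trivial nor a loop around one puncture. Disjoint unions of essential curves, called multicurves, form a basis of ${\rm Sk}$ \cite{Prz}.

{\bf Periods.} A covector $\xi$ at $x$ defines the classical spectral curve
\begin{gather*}
y^2=\beta\sum_a\xi_a\varphi_a(z).
\end{gather*}
An oriented simple closed curve $\gamma$ that avoids zeroes and punctures is {\it ascending} if $\Re(y\,\dd z)>0$ along it for one of the branches of $y$. With this branch, put $\Pi_\gamma(x,\xi)=\oint_\gamma y\,\dd z$. For two ascending curves, $\langle\gamma,\gamma'\rangle$ is the sum of the intersection signs of their crossings, where a sign is reversed if the two branches are opposite at that crossing. This is the intersection number, on the spectral curve, of the lift of $\gamma$ with the odd lift of $\gamma'$. For $\xi$ in a dense set, described in Section~\ref{faith} and called generic, every essential curve is isotopic to an ascending one.

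The symbol of an operator $L$ is $\sigma[L](x,\xi)=\ee^{-\xi\cdot x}L\,\ee^{\xi\cdot x}$.

\begin{theorem}
For all $\beta\neq0$ and all $\Delta_p$, the monodromy of \eqref{bpz} associates with every framed link $K$ an operator $\cL_K$ with the following properties.
\begin{itemize}\itemsep=0pt
\item[\rm i)] $\cL_K$ acts on the holomorphic functions on every open subset of ${\cal T}$ and is holomorphic in $\beta$, $\Delta_p$. Locally,
\begin{gather}\label{series}
\cL_K=\sum_\alpha a_\alpha(x)\,\partial_x^\alpha,\qquad |a_\alpha(x)|\le\frac{C^{|\alpha|+1}}{(|\alpha|!)^2}.
\end{gather}
\item[\rm ii)] $K\mapsto\cL_K$ is an injective homomorphism of the algebra ${\rm Sk}$, equivariant under the mapping class group. The operators $\tilde\cL_K$ constructed with $1/\beta$ in place of $\beta$ satisfy $\cL_K\tilde\cL_{K'}=(-1)^{K\cdot K'}\tilde\cL_{K'}\cL_K$, where $K\cdot K'$ is the intersection number modulo $2$.
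\item[\rm iii)] For an ascending curve $\gamma$ and $t\to+\infty$,
\begin{gather}\label{growth}
\sigma[\cL_\gamma](x,t^2\xi)=\big(c_\gamma(x,\xi)+o(1)\big)\ee^{t\Pi_\gamma(x,\xi)},\qquad c_\gamma\ne0 .
\end{gather}
The symbol of every non-scalar element of ${\rm Sk}$ is entire in $\xi$ of order exactly $1/2$.
\item[\rm iv)] For generic $\xi$ and ascending $\gamma$, $\gamma'$ there is $\varepsilon>0$ such that
\begin{gather}\label{weyl}
\frac{\sigma[\cL_\gamma\cL_{\gamma'}](x,t^2\xi)}{\sigma[\cL_{\gamma'}\cL_\gamma](x,t^2\xi)}=\ee^{\pi i\beta\langle\gamma,\gamma'\rangle}+O\big(\ee^{-\varepsilon t}\big).
\end{gather}
\end{itemize}
\end{theorem}

On a conformal block of internal momentum $a$ one has $\partial_x\sim a^2$, so $t$ plays the role of $a$. Formulas (\ref{weyl}) and (\ref{growth}) are the precise forms of the two statements in (\ref{mp}).

\section{Technical tools: equations of order one half}\label{tools}

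In this section $u$ denotes several complex variables, $\|f\|_r$ is the supremum norm on a small polydisc of radius $r$ in $u$, and $0<\delta\le1$ is small. The letter $C$ stands for locally uniform constants, independent of $r$ and $\delta$. If $P_1,\dots,P_j$ are first order operators with coefficients bounded by $1$, the Cauchy inequality with steps $\delta/j$ gives
\begin{gather}\label{cauchy}
\|P_1\cdots P_jf\|_r\le(Cj/\delta)^j\|f\|_{r+\delta}.
\end{gather}
We say that a linear operator commuting with restrictions has {\it order $1/2$} if
\begin{gather*}
\|Lf\|_r\le C\ee^{C/\delta}\|f\|_{r+\delta}.
\end{gather*}
This class is closed under composition and changes of coordinates. Applying $L$ to the Taylor series of $f$, one gets $L=\sum a_\alpha\partial^\alpha$ with $|a_\alpha|\le C\ee^{C/\delta}\delta^{|\alpha|}/\alpha!$. The choice $\delta\sim1/|\alpha|$ gives the bound (\ref{series}).

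The next two lemmas are quantitative versions of classical results, cf.\ \cite{SKK,BG,Tah}. Their proofs give uniformly convergent series, so the solution operators are holomorphic in any parameters that enter the coefficients holomorphically.

\subsection{Regular points}

\begin{lemma}\label{reg}
Let $\Omega(s)$ be a matrix of differential operators in $u$, holomorphic on a closed disc in $s$, such that $2\operatorname{ord}\Omega_{IJ}\le n_I-n_J+1$ for some integers $n_I$. Then the Cauchy problem for $\partial_sY=\Omega Y$ has a unique solution on the whole disc, and the solution operator has order $1/2$.
\end{lemma}

\begin{proof}
The entries of a product of $m$ matrices $\Omega$ have order at most $(m+m_0)/2$, where $m_0=\max(n_I-n_J)$. By (\ref{cauchy}), the $m$-th term of the ordered exponential is bounded by $C^m(m/\delta)^{(m+m_0)/2}/m!$. The sum of these bounds is at most $C\ee^{C/\delta}$. The solution is unique because the equation determines its Taylor series in $s$.
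\end{proof}

In particular, this applies to $\Psi''=b\Psi'+P\Psi$, where $b$ is a function and $P$ is a first order operator in $u$.

\subsection{Fuchsian points}

\begin{lemma}\label{fuchs}
Let $\vartheta=s\partial_s$ and $\rho-\rho'\notin\mathbb Z$. Let a function $b(s,u)$ and a first order operator $P(s)$ in $u$ be holomorphic for $|s|\le2r_0$. Then the equation
\begin{gather}\label{fu}
(\vartheta-\rho)(\vartheta-\rho')\Psi=s\big(P+b\vartheta\big)\Psi
\end{gather}
has, for every germ $f(u)$, a unique solution $s^\rho\sum_{m\ge0}s^mf_m$ with $f_0=f$. The series converges for $|s|\le r_0$ and defines an operator of order $1/2$. Every germ of a solution at $0<|s|<r_0$ is a sum of two such series, with exponents $\rho$ and $\rho'$.
\end{lemma}

\begin{proof}
In terms of the Taylor coefficients in $s$, the recursion is
\begin{gather}\label{rec}
m(m+\rho-\rho')f_m=\sum_{l=1}^m\big(P_{l-1}+(m-l+\rho)b_{l-1}\big)f_{m-l}.
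\end{gather}
Hence $f_m$ is a sum over chains $0<m_1<\dots<m_j=m$. By (\ref{cauchy}) and $m_i\ge i$, a chain contributes at most $\|f\|_{r+\delta}$ times
\begin{gather*}
(2r_0)^{-m}\prod_{i=1}^j\frac{C(j/\delta+m_i)}{m_i^2}\le(2r_0)^{-m}\frac{(2Cj/\delta)^j}{(j!)^2}.
\end{gather*}
The sum of $2^{-m_j}$ over all chains of length $j$ is $1$. For $|s|\le r_0$ the series is therefore bounded by $\sum_j(2C\ee/\delta)^j/j!$, which is the required estimate.

Write (\ref{fu}) as $\vartheta Y=(\Omega_0+s\Omega_1(s))Y$ for $Y=(\Psi,\vartheta\Psi)$. Here $\Omega_0$ is a constant matrix and $\Omega_1$ has order one. The two series combine into a solution $E(s)s^\Lambda$, where $\Lambda=\operatorname{diag}(\rho,\rho')$ and $E(0)$ is an invertible constant matrix. The formal inverse $V=\sum V_ms^m$ of $E$ satisfies $\vartheta V=\Lambda V-V(\Omega_0+s\Omega_1)$. The same count of chains, now with a factor $Cj/(\delta m_i)$ at each step, bounds $V_m$ by $(C/\delta)^m$. Thus $V$ converges for $|s|<\delta/C$. By Lemma~\ref{reg}, a given solution continues to such $s$ on a fixed polydisc in $u$. There $s^{-\Lambda}VY$ does not depend on $s$, and $Y=Es^\Lambda\cdot s^{-\Lambda}VY$.
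\end{proof}

The two components of a solution are separated by linear functions of the monodromy around $s=0$, and their leading coefficients are Cauchy integrals. So these coefficients are obtained from the Cauchy data by operators of order $1/2$.

\subsection{Counting solutions}

The principal symbols of the $D_i$ are the squares of the momenta conjugate to $z_i$. They form a regular sequence, and by (\ref{comm}) the Koszul relations between them lift to relations between the $D_i$. Hence they generate the ideal of symbols of the left ideal generated by the $D_i$. The quotient by this left ideal is therefore free, with basis $\partial_I=\prod_{i\in I}\partial_i$, $I\subset\{1,\dots,k\}$, over the differential operators in $x$ with coefficients holomorphic in $(z,x)$.

Thus (\ref{bpz}) is equivalent to a flat system $\partial_iY=\Omega^iY$ for $Y_I=\partial_I\Psi$. Give $\partial_i$ degree $1$ and $\partial/\partial x_a$ degree $2$. Elimination of $\partial_i^2$ does not raise the degree, so $2\operatorname{ord}\Omega^i_{IJ}\le|I|-|J|+1$. Apply Lemma~\ref{reg} successively in $z_1,\dots,z_k$. By flatness and uniqueness, the result solves the whole system. Consequently, {\it solutions are parameterized by $2^k$ arbitrary germs in $x$, they continue along every path of distinct points $z_i\in\Sigma$, and the continuation has order $1/2$.}

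To fix branches, we attach a non-zero tangent vector $v_j$ to each point and regard $\Psi\prod v_j^{h_j}$ as a function of the framed configuration. The space of germs of solutions is denoted by $\Sol_k$. In particular, $\Sol_0$ consists of all germs of functions on ${\cal T}$.

\section{Collisions of degenerate fields}

Until Section~\ref{special} we assume $2\beta,\,2/\beta\notin\mathbb Z$. The fusion rules and hypergeometric coefficients below are the familiar ones \cite{BPZ}. We need to establish them for arbitrary solutions. For a related use of Frobenius series see \cite{Dub}.

\subsection{Creation and annihilation of a pair}\label{pair}

Let $z_1$, $z_2$ have type $\beta$. Put $s=z_1-z_2$ and $w=z_2$, so that $\partial_1=\partial_s$ and $\partial_2=\partial_w-\partial_s$. By (\ref{ward}),
\begin{gather*}
D_1=\partial_s^2+\frac\beta s\partial_s-\frac{\beta h}{s^2}-\frac\beta s\partial_w+\cdots,\qquad
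D_2-D_1=-2\partial_w\partial_s+\frac\beta s\partial_w+\cdots,
\end{gather*}
where the omitted terms do not lower the power of $s$. Thus $s^2D_1\Psi=0$ has the form (\ref{fu}), with $u=(w,z_3,\dots,z_k,x)$ and exponents
\begin{gather*}
\rho_0=-2h=1-\tfrac32\beta,\qquad \rho_1=\tfrac12\beta .
\end{gather*}
Each element of $\Sol_k$ splits into two components. Both belong to $\Sol_k$, because $\rho_0-\rho_1\notin\mathbb Z$.

\begin{lemma}\label{cup}
A solution $\Psi=s^{\rho_0}(f+O(s))$ of $D_1\Psi=0$ belongs to $\Sol_k$ if and only if $f$ does not depend on $w$ and belongs to $\Sol_{k-2}$.
\end{lemma}

\begin{proof}
Let $D_j^\circ$ be the operators without the points $z_1$, $z_2$. Direct expansion gives
\begin{gather*}
D_2\Psi=s^{\rho_0-1}\big[(4\beta-2)\partial_wf+O(s)\big],\\
D_j\Psi=s^{\rho_0}\big[D_j^\circ f-\beta_jG(z_j,w)\partial_wf+O(s)\big],\qquad j\ge3 .
\end{gather*}
In the second line the terms with $G'(z_j,w)$ cancel, since $\rho_0+2h=0$. By (\ref{comm}), $D_j\Psi$ is annihilated by $D_1^{[j]}$. The exponents of $D_1^{[2]}$ are $\rho_0-1$ and $\rho_1+1$, and those of $D_1^{[j]}$, $j\ge3$, are $\rho_0$ and $\rho_1$. By the uniqueness in Lemma~\ref{fuchs}, each $D_j\Psi$ vanishes exactly when its displayed coefficient does.
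\end{proof}

Call two close framed points {\it adjacent} if $v_1/s$ and $v_2/s$ lie both in the upper or both in the lower half-plane. For such points, define $\iota_{12}\colon\Sol_{k-2}\to\Sol_k$ by the leading term
\begin{gather}\label{norm}
\iota_{12}f\simeq\big({-}v_1v_2/s^2\big)^hf,
\end{gather}
with the principal branch of the power. This condition is symmetric in the two points and independent of the chart. Let $\pr_{12}$ be the left inverse of $\iota_{12}$ that vanishes on the $\rho_1$-component. Both maps have order $1/2$, and both commute with continuation through adjacent configurations.

\subsection{Braiding}\label{braid}

Let $\mathsf B_{12}$ be the continuation along the counterclockwise exchange of two adjacent points with fixed $v_1=v_2$, followed by relabeling. It multiplies the leading coefficient of the component with exponent $\rho$ by $\ee^{\pi i\rho}$. By uniqueness, it multiplies the whole component by this number. Since $\ee^{\pi i\rho_0}=-\kappa^{-3}$ and $\ee^{\pi i\rho_1}=\kappa$,
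\begin{gather}\label{kauf}
\mathsf B_{12}=\kappa+\kappa^{-1}\ell\,\iota_{12}\pr_{12}.
\end{gather}

{\bf Disjoint pairs.} The maps $\pr_{12}$ and $\pr_{34}$ commute, being built from commuting monodromies and Cauchy integrals in different variables. By (\ref{kauf}), the image of $\iota_{12}$ is an eigenspace of $\mathsf B_{12}$, so it contains $\pr_{34}\iota_{12}f$ and $\iota_{34}\iota_{12}f$. Applying $\iota_{12}\pr_{12}$ to the first vector gives $\pr_{34}\iota_{12}=\iota_{12}\pr_{34}$, and the same holds with the pairs interchanged. Applying it to the second vector then gives $\iota_{34}\iota_{12}=\iota_{12}\iota_{34}$. The two pairs may have different types.

{\bf Points of different types.} Let $z_1$ have type $\beta$ and $z_2$ have type $1/\beta$. The exponents of $D_1$ are $-1/2$ and $3/2-\beta$. The operator $D_2$ maps $s^\rho(f+O(s))$ to
\begin{gather*}
s^{\rho-2}\big[(\rho+\tfrac12)(\rho-\tfrac32+1/\beta)f+O(s)\big].
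\end{gather*}
At $\rho=3/2-\beta$ the coefficient is $(2-\beta)(1/\beta-\beta)\ne0$, so this component is absent. Hence a full turn of $z_1$ around $z_2$ acts on $\Sol_k$ as $-1$.

\subsection{Two hypergeometric calculations}\label{hyper}

Both calculations reduce to the equation
\begin{gather}\label{hg}
\Psi''+\beta\left(\frac1\zeta+\frac1{\zeta-1}\right)\Psi'-\beta\left(\frac\Delta{\zeta^2}+\frac h{(\zeta-1)^2}-\frac{2h}{\zeta(\zeta-1)}\right)\Psi=0 .
\end{gather}
With $\theta^2=(1-\beta)^2+4\beta\Delta$, its exponents are $(1-\beta\pm\theta)/2$ at $0$ and $\rho_0$, $\rho_1$ at $1$. At infinity the solutions behave as $\zeta^{(1-2\beta\pm\theta)/2}$.

{\bf Zigzag.} Let $z_1<z_2<z_3$ be three close points of type $\beta$ on the real axis of a chart, with $v_j=i$. We claim that
\begin{gather}\label{zig}
\ell\,\pr_{23}\iota_{12}=1,
\end{gather}
where the remaining point is carried from $z_3$ to $z_1$.

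Put $z_j=\epsilon\zeta_j$ for $j\le3$. The function $\epsilon^{-\rho_0}\iota_{12}f$ is determined by the operator $\epsilon^2D_2$ and by its leading coefficient $f(\epsilon\zeta_3)$ at $\zeta_2=\zeta_1$. Both are holomorphic at $\epsilon=0$. By Lemmas \ref{reg} and~\ref{fuchs}, so is the leading coefficient of its $\rho_0$-component at $\zeta_2=\zeta_3$. This coefficient is $(\pr_{23}\iota_{12}f)(\epsilon\zeta_1)$. At $\zeta_1=0$ it does not depend on $\epsilon$, and we may evaluate it at $\epsilon=0$.

In this limit, uniqueness shows that the solution is translation invariant and homogeneous of degree $\rho_0$ in the $\zeta_j$. At $(\zeta_1,\zeta_2,\zeta_3)=(0,\zeta,1)$ it therefore satisfies (\ref{hg}) with $\Delta=h$, and equals
\begin{gather*}
f(0)\,[\zeta(1-\zeta)]^{\rho_0}\,{}_2F_1(2-3\beta,1-\beta;2-2\beta;\zeta).
\end{gather*}
The coefficient of $(1-\zeta)^{\rho_0}$ is $f(0)\frac{\Gamma(2-2\beta)\Gamma(2\beta-1)}{\Gamma(\beta)\Gamma(1-\beta)}=f(0)/\ell$. This proves (\ref{zig}). The mirror identity follows by $z\to-z$.

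{\bf Loop around a puncture.} Create a pair near the puncture $p$ and put $z_j=\epsilon\zeta_j$. The same argument, applied to $D_1$, gives (\ref{hg}) with $\Delta=\Delta_p$ and $\zeta=\zeta_1/\zeta_2$. Let $M$ be the monodromy around $0$, and let $M_{00}$, $M_{11}$ be its diagonal entries in the basis of exponents $\rho_0$, $\rho_1$ at $\zeta=1$. The traces of the monodromies around $0$ and around a large circle give
\begin{gather*}
M_{00}+M_{11}=-2\kappa^{-2}\cos\pi\theta_p,\qquad \kappa^{-6}M_{00}+\kappa^2M_{11}=-2\kappa^{-4}\cos\pi\theta_p .
\end{gather*}
Hence
\begin{gather}\label{punct}
\ell\,\pr M\iota=\ell M_{00}=2\cos\pi\theta_p .
\end{gather}

\section{Loop operators and their algebra}

\subsection{Definition}

Put a framed link $K\subset\Sigma\times[0,1]$ in a position where the height has non-degenerate extrema at distinct levels and the framing vector is horizontal. Horizontal sections are then framed configurations, and the two points near an extremum are adjacent. Start with $f\in\Sol_0$ and move upwards. Apply $\iota$ at each minimum, $\ell\pr$ at each maximum, and analytic continuation in between. The result is $\cL_Kf$. As a composition of operators of order $1/2$, the operator $\cL_K$ has the form (\ref{series}).

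For a simple closed curve one can use a single minimum and a single maximum:
\begin{gather}\label{verl}
\cL_\gamma=\ell\,\pr M_\gamma\,\iota,
\end{gather}
where $M_\gamma$ carries one point of the pair around $\gamma$. Up to normalization, this is the prescription of \cite{AGGTV,DGOT} and \cite[equation (58)]{GMM}, now valid on every germ.

\subsection{Skein relations}

We prove isotopy invariance by the Morse theory argument used for the Kontsevich integral \cite{BN}. An isotopy of framed links decomposes into deformations within the above class of positions and three kinds of moves. The deformations preserve $\cL_K$ by flatness and Section~\ref{pair}. The moves are as follows.
\begin{itemize}\itemsep=0pt
\item Two extrema exchange their heights. Operations on disjoint pairs commute by Section~\ref{braid}.
\item A half-twist of the framing slides over an extremum. This rotates $v_1$ and $v_2$ by $\pi$ in opposite directions and does not affect (\ref{norm}).
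\item A minimum cancels a neighbouring maximum. After deformations and slides, the zigzag lies in a vertical plane with the framing normal to it, and (\ref{zig}) applies.
\end{itemize}
Thus $\cL_K$ depends only on the isotopy class of $K$, and $\cL_{KK'}=\cL_K\cL_{K'}$ by construction. The relations of ${\rm Sk}$ are (\ref{kauf}), $\ell\pr\iota=\ell$ and (\ref{punct}). The construction is intrinsic on sections of the line bundle and does not use the marking, which gives the equivariance.

The same argument applies to links with components of both types. By Section~\ref{braid}, changing a crossing between strands of different types changes the sign. Moving $K$ through $K'$ gives the commutation relation with $\tilde\cL_{K'}$.

\subsection{Special values of $\beta$}\label{special}

The excluded values contain the Hermitean model $\beta=1$. To reach them, it suffices to continue the operators (\ref{verl}), since the other $\cL_K$ are polynomials in them and all relations extend by continuity. Formula (\ref{verl}) involves only the type $\beta$, so we need to consider only points $\beta_0$ with $2\beta_0\in\mathbb Z$.

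The operators $M_\gamma$ and $\mathsf B$ are holomorphic at $\beta_0$. So is $\ell\pr$, which by (\ref{kauf}) is a Cauchy integral of $s^{-\rho_0}\kappa(\mathsf B-\kappa)$. The operator $\iota$ has at most a simple pole, since a vanishing denominator in (\ref{rec}) occurs at most once in each chain. Hence $\cL_\gamma$ has at most a simple pole, and it is regular if $\iota$ is.

Suppose that $\operatorname{Res}\iota\ne0$. The identity
\begin{gather*}
\iota\,\cL_\gamma=\kappa(\mathsf B-\kappa)M_\gamma\,\iota
\end{gather*}
has no double pole on the right, so $\operatorname{Res}\iota\cdot\operatorname{Res}\cL_\gamma=0$. By (\ref{rec}), the coefficients of $\operatorname{Res}\iota$ in powers of $s$ are differential operators of finite order. Thus $P\cdot\operatorname{Res}\cL_\gamma=0$ for some differential operator $P\ne0$ in $x$. The ring ${\cal D}^\infty$ of local operators of infinite order is flat over the ring ${\cal D}$ of differential operators \cite[Section 3.4]{Bj}, and ${\cal D}$ has no zero divisors. So multiplication by $P$ is injective on ${\cal D}^\infty$, and $\operatorname{Res}\cL_\gamma=0$.

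This proves i), and ii) except for injectivity.

\section{Loop operators as exponentiated periods}

We prove (\ref{growth}) in a form that can be iterated.

\begin{lemma}\label{wkb}
Let $\gamma$ be ascending at $(x_0,\xi)$, and write $\Pi=\Pi_\gamma$. Let $S$ be holomorphic near $x_0$, and let holomorphic functions $f_t$ converge to $f$ uniformly near $x_0$ as $t\to+\infty$. Then, uniformly near $x_0$,
\begin{gather}\label{iter}
\cL_\gamma\big(\ee^{t^2\xi\cdot x+tS}f_t\big)=\ee^{t^2\xi\cdot x+t(S+\Pi)}\big(c_\gamma\,\ee^{\partial_\xi\Pi\cdot\partial_xS}f+o(1)\big),
\end{gather}
where $c_\gamma$ is holomorphic, nowhere zero, and independent of $S$ and $f$.
\end{lemma}

\begin{proof}
First let $2\beta\notin\mathbb Z$.

{\bf Flat coordinate.} Near $\gamma$ use the coordinate $\Pi^{-1}\int y\,\dd z$. It has period $1$ for all $x$, and in it $\beta\,\xi\cdot\varphi=\Pi^2$. Keep $w=z_2$ near $0$ and let $s=z_1-z_2$ run from $0$ to $1$ along $\gamma$. On this path $\Re(\Pi\,\dd s)\ge|\dd s|/C$ for all $x$ near $x_0$. Since $\Re\Pi>0$, we can make the path real near its ends. The constant vector $v=i$ gives the framing of $\gamma$ by the surface.

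The only poles of $G(w+s,w)$ on the path are $s=0$ and $s=1$. The substitution
\begin{gather*}
\Psi=t^{\beta-1}\ee^{t^2\xi\cdot x+tS}[s(1-s)]^{-\beta/2}\Phi
\end{gather*}
turns $D_1\Psi=0$ into
\begin{gather}\label{Phi}
\Phi''=\left[t^2\Pi^2+\beta\varphi\cdot(t\,\partial_xS+\partial_x)+b_0\partial_s+\frac{\beta(\beta-1)}{s^2(1-s)^2}+\frac{b_1\partial_w+b_2}{s(1-s)}\right]\Phi .
\end{gather}
Here $b_0$, $b_1$, $b_2$ are holomorphic in $(s,w,x)$ and do not depend on $t$ and $S$. The solution starts as $(ts)^{1-\beta}f_t$. We need $\ell$ times its coefficient of $[t(1-s)]^{1-\beta}$ at the other end.

Fix a large $N$. Below, $O(1/N)$ is uniform in $t$, while $o(1)$ refers to $t\to\infty$ at fixed $N$. Each step shrinks the polydisc in $(w,x)$ by a fixed small $\delta$.

{\bf Beginning of the path.} In the variable $\eta=ts$, equation (\ref{Phi}) is holomorphic in $1/t$ and tends to the Bessel equation
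\begin{gather*}
\chi''=\big(\Pi^2+\beta(\beta-1)/\eta^2\big)\chi .
\end{gather*}
Its solutions $\chi_\nu=\eta^\nu(1+O(\eta^2))$, $\nu=\beta,\,1-\beta$, have the asymptotics
\begin{gather*}
\chi_\nu,\ \chi_\nu'/\Pi=e_\nu\ee^{\Pi\eta}\big(1+O(1/\eta)\big),\qquad e_\nu=\frac{2^{\nu-1}\Gamma(\nu+\frac12)}{\sqrt\pi\,\Pi^\nu}.
\end{gather*}
Put $Y_\pm=\frac12\ee^{-t\Pi s}\big(\Phi\pm\Phi'/(t\Pi)\big)$. By Lemmas \ref{reg} and~\ref{fuchs}, at $s=N/t$,
\begin{gather*}
(Y_+,Y_-)=(e_{1-\beta}f,\,0)+O(1/N)+o(1).
\end{gather*}

{\bf Middle of the path.} Between $N/t$ and $1-N/t$, equation (\ref{Phi}) reads
\begin{gather*}
Y_+'=Z,\qquad Y_-'=-2t\Pi Y_--Z,\qquad Z=\omega_+Y_++\omega_-Y_-+{\cal E}(Y_++Y_-),\\
\omega_\pm=\frac{\beta\varphi\cdot(\partial_xS+s\,\partial_x\Pi)}{2\Pi}\pm\frac{b_0}2 .
\end{gather*}
Here ${\cal E}$ is a first order operator in $(w,x)$ with coefficients bounded by $C/(t|s(1-s)|^2)$. The integral of this bound is $O(1/N)$.

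Without ${\cal E}$ we have ordinary differential equations with parameters. Their propagator is bounded uniformly in $t$, by the Gronwall inequality and $\Re(\Pi\,\dd s)>0$. The second equation gives $Y_-=O(1/N)+o(1)$, and the first one can then be integrated. By the Cauchy inequality as in (\ref{cauchy}), the term of order $j$ in ${\cal E}$ in the perturbation series is at most $(Cj/\delta)^jN^{-j}/j!$. For large $N$ the terms with $j\ge1$ add up to $O(1/N)$. Thus, at $s=1-N/t$,
\begin{gather*}
(Y_+,Y_-)=\Big(e_{1-\beta}f\exp\int_0^1\omega_+\dd s,\ 0\Big)+O(1/N)+o(1).
\end{gather*}

{\bf End of the path.} The function $\hat\Phi=\ee^{-t\Pi}\Phi$ satisfies (\ref{Phi}) with $S+\Pi$ in place of $S$. In the variable $\eta=t(1-s)$, this equation again tends to the Bessel equation. The Cauchy data at $\eta=N$ are
\begin{gather*}
\hat\Phi=\ee^{-\Pi N}(Y_++Y_-),\qquad \partial_\eta\hat\Phi=-\Pi\,\ee^{-\Pi N}(Y_+-Y_-),
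\end{gather*}
and they are bounded in $t$. The operator that extracts the coefficient of $\eta^{1-\beta}$ is holomorphic in $1/t$. Up to $o(1)$, the coefficient is therefore given by the Wronskian
\begin{gather*}
\frac{\hat\Phi\chi_\beta'-\chi_\beta\partial_\eta\hat\Phi}{2\beta-1}=\frac{2\Pi e_\beta}{2\beta-1}Y_++O(1/N).
\end{gather*}
The reflection formula for $\Gamma$ gives $2\Pi e_\beta e_{1-\beta}/(2\beta-1)=1/\ell$. Let $t\to\infty$ and then $N\to\infty$. The amplitude in (\ref{iter}) tends to $f\exp\int_0^1\omega_+\dd s$, taken at $w=0$. Finally,
\begin{gather*}
\int_0^1\frac{\beta\varphi_a}{2\Pi}\,\dd s=\oint_\gamma\frac{\beta\varphi_a}{2y}\,\dd z=\frac{\partial\Pi}{\partial\xi_a}.
\end{gather*}
This proves (\ref{iter}), with $c_\gamma$ equal to $\exp\int_0^1\omega_+\dd s$ at $S=0$.

If $2\beta_0\in\mathbb Z$, the convergence is uniform on a small circle around $\beta_0$. The amplitude and its limit are holomorphic inside this circle, so the maximum principle gives the statement at $\beta_0$.
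\end{proof}

\section{Faithfulness and the main property}\label{last}

\subsection{Absence of further relations}\label{faith}

Fix $x$. Let ${\cal F}_\xi$ be the foliation $\Re(y\,\dd z)=0$ with the transverse measure $|\Re(y\,\dd z)|$. For a multicurve $\mu$, let $i(\mu,{\cal F}_\xi)$ be the infimum of its measure in its isotopy class.

We call $\xi$ {\it generic} if $y^2$ has only simple zeroes, has a pole at every puncture, and no leaf both starts and ends at a zero or a puncture. On the once-punctured torus the condition on the pole is dropped. The first two conditions are open and dense, and the last one excludes countably many phases of $\xi$. So the generic $\xi$ are dense. We use three classical facts.
\begin{itemize}\itemsep=0pt
\item The map $\xi\mapsto{\cal F}_\xi$ is a homeomorphism onto the space of measured foliations \cite{HuM,Gar}.
\item For generic $\xi$, every essential curve is isotopic to an ascending curve $\gamma$, and $\Re\Pi_\gamma=i(\gamma,{\cal F}_\xi)$ \cite[Expos\'es 5, 11]{FLP}. It is obtained by pushing the flat geodesic, whose segments are not leaves, off the simple zeroes and poles.
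\item A multicurve is determined by its intersection numbers with a suitable finite set of curves. The attracting foliations of pseudo-Anosov maps are projectively dense, and the iterates of any essential curve under such a map converge projectively to its attracting foliation \cite{FLP}.
\end{itemize}
Applying Lemma~\ref{wkb} to the components of $\mu$ one after another, we obtain for generic $\xi$
\begin{gather}\label{ind}
\lim_{t\to+\infty}\frac1t\log\big|\sigma[\cL_\mu](x,t^2\xi)\big|=i(\mu,{\cal F}_\xi).
\end{gather}
This is an operator counterpart of the WKB growth of classical traces \cite{GMN}.

Typical foliations separate multicurves, a fact used for character varieties in \cite{MS}. Indeed, suppose that $i(\mu,\cdot)=i(\mu',\cdot)$ on an open cone. Take a pseudo-Anosov map $\phi$ whose attracting foliation lies in this cone. For large $m$, the cone contains the images under $\phi^m$ of all curves from the finite set above. Then $\phi^{-m}\mu=\phi^{-m}\mu'$, that is, $\mu=\mu'$.

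Hence, for finitely many distinct multicurves, the numbers $i(\mu,{\cal F}_\xi)$ are distinct on an open dense set, which contains a generic $\xi$. By (\ref{ind}), one term of any non-trivial linear combination of the $\cL_\mu$ dominates the others along this ray. So the combination is not zero. Unless it is a scalar, its symbol grows exponentially in $t$, while (\ref{series}) bounds the symbol by $C\ee^{C\sqrt{|\xi|}}$. This completes the proof of ii) and iii), including the case where $\kappa$ is a root of unity.

\subsection{Commutator of periods}

Let $\gamma$, $\gamma'$ be ascending and in general position, and resolve all crossings in $\cL_\gamma\cL_{\gamma'}$. Exactly one resolution $\mu_0$ remains transverse to ${\cal F}_\xi$. It respects the orientations at the crossings where the two branches of $y$ agree, and it is the opposite smoothing at the other crossings. The oriented smoothing of a crossing of sign $\pm1$ has the coefficient $\kappa^{\pm1}$. Therefore
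\begin{gather*}
\cL_\gamma\cL_{\gamma'}=\kappa^{\langle\gamma,\gamma'\rangle}\cL_{\mu_0}+\cdots,\qquad
\cL_{\gamma'}\cL_\gamma=\kappa^{-\langle\gamma,\gamma'\rangle}\cL_{\mu_0}+\cdots,
\end{gather*}
where the dots are finite sums over the other resolutions.

By Lemma~\ref{wkb}, the symbol of $\cL_{\mu_0}$ has the growth rate $\Re(\Pi_\gamma+\Pi_{\gamma'})$. Any other resolution has a corner where $\Re\int y\,\dd z$ has a strict local extremum. Cutting this corner lowers the transverse measure, so by (\ref{ind}) the corresponding growth rate is strictly smaller. This proves (\ref{weyl}) and completes the proof of the theorem.

{\bf Classical limit.} The limit of the same ratio can be found by applying (\ref{iter}) twice. It equals $\exp\{\Pi_\gamma,\Pi_{\gamma'}\}$, where $\{F,F'\}=\partial_\xi F\cdot\partial_xF'-\partial_\xi F'\cdot\partial_xF$. This bracket is proportional to $\beta$. Comparing with (\ref{weyl}) under positive rescalings of $\beta$, we recover the bilinear relation of special geometry,
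\begin{gather*}
\{\Pi_\gamma,\Pi_{\gamma'}\}=\pi i\beta\langle\gamma,\gamma'\rangle .
\end{gather*}

{\bf Example: one-point torus.} Here $x=\tau$ and $\varphi=2\pi i$, so that $\Pi_A=\sqrt{2\pi i\beta\xi}$ and $\Pi_B=\tau\Pi_A$. Indeed, $\{\Pi_A,\Pi_B\}=\Pi_A^2/(2\xi)=\pi i\beta$. The exact relation, valid on every germ and at every value of the adjoint mass, is
\begin{gather*}
\cL_A\cL_B-\ee^{\pi i\beta}\cL_B\cL_A=\big(\kappa^{-1}-\kappa^3\big)\cL_{A-B}.
\end{gather*}
When $\Re\Pi_A>0$ and $\Re\Pi_B>0$, the right-hand side is exponentially smaller than each product on the left. The expansion at large momenta thus sees only the Weyl relation, from which the Fourier kernel is derived in \cite[Section 7]{MM}. By faithfulness, the correction is a non-zero operator whenever $\beta\notin\mathbb Z$.

\section{Conclusion}

We realized the exponentiated periods of the main check-operator as local operators on the moduli space, for all genera, central charges and external dimensions. They form a faithful representation of the skein algebra, and the commutation relation (\ref{mp}), in exponentiated form, is the dominant term of the skein relations. The convergence rests on one feature of the quantum spectral curve: it has second order in $z$ and first order in the moduli.

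We did not treat polynomial potentials, where closed loops have to be replaced by arcs ending at an irregular singularity. We also did not classify the joint eigenfunctions of $\cL_A$ and $\tilde\cL_A$. This problem can now be posed locally on the moduli space, as a non-abelian version of Sato's characterization of theta functions.

\end{document}
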